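\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mass}{\operatorname{Mass}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\Large\bf Exact Eigenvalue Asymptotics for the Dirichlet Half-Plane Magnetic Hamiltonian}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} {\small Let $H_{0,D}$ be the half-plane Dirichlet Schr\"odinger operator with constant magnetic field $b>0$, and let $\NN_D(\lambda)$ be the number of eigenvalues of $H_{0,D}-V$ below $b-\lambda$. For every bounded $V\ge0$ tending to zero at infinity, we prove that $\NN_D(\lambda)/\sqrt{b|\ln\lambda|}$ has a limit in $[0,\infty]$ as $\lambda\downarrow0$, and that this limit is the Green mass of the set $\{V>0\}$. No further hypothesis on $V$ or its support is needed. If $V$ is comparable to the characteristic function of a Lipschitz open set with compact closure in the open half-plane, we also find the second term, which is of order $\ln|\ln\lambda|$, and show that the remainder is bounded. The same two-term formula governs the spectral shift function below every Landau level.}

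\section{Introduction}

Let $\OO:=(0,\infty)\times\R$, $b>0$, and let $H_{0,D}$ be the Dirichlet realization in $L^2(\OO)$ of
$$
-\frac{\partial^2}{\partial x^2}+\Big(-i\frac{\partial}{\partial y}-bx\Big)^2 .
$$
Its spectrum is $[b,\infty)$. Denote by $L_0^\infty(\OO)$ the class of bounded measurable functions tending to zero at infinity. For $0\le V\in L_0^\infty(\OO)$ the operator $H_D:=H_{0,D}-V$ has only discrete spectrum below $b$. We study the behaviour as $\lambda\downarrow0$ of
$$
\NN_D(\lambda)=\NN_D(\lambda;V):={\rm Tr}\,\one_{(-\infty,b-\lambda)}(H_D).
$$

Bruneau, Miranda and Raikov \cite{bmr2} found an effective Hamiltonian for this problem. Assuming that $c_-\one_{\Omega_-}\le V\le c_+\one_{\Omega_+}$ with $c_\pm>0$ and bounded domains $\Omega_\pm$, they deduced in \cite[Corollary 2.2]{bmr2} that
\begin{equation}\label{old}
\mathcal C_-|\ln\lambda|^{1/2}(1+o(1))\le\NN_D(\lambda)\le\mathcal C_+|\ln\lambda|^{1/2}(1+o(1)).
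\end{equation}
Here $\mathcal C_-$ comes from the vertical segments in $\overline{\Omega_-}$, and $\mathcal C_+$ from the discs containing $\Omega_+$. The two constants never agree: $\mathcal C_+/\mathcal C_->e\pi$ even if $\Omega_-=\Omega_+$. Related estimates hold for edge potentials \cite{bmr1} and for Iwatsuka Hamiltonians \cite{mir}. Later, Bruneau and Miranda \cite{bm} obtained the threshold asymptotics of the spectral shift function for potentials of power-like decay. For compactly supported $V$ they indicated the order $|\ln\lambda|^{1/2}$ below each Landau level, and listed the study of this case as an open problem. As far as we know, the existence of $\lim|\ln\lambda|^{-1/2}\NN_D(\lambda)$ has not been established for any non-zero compactly supported $V$. For the Landau Hamiltonian on the whole plane, by contrast, the main term is known and does not depend on the support \cite{rw}, whose logarithmic capacity enters at a lower order \cite{fp}.

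We compute this limit for \emph{all} $0\le V\in L_0^\infty(\OO)$ (Theorem \ref{t1}). The set $\{V>0\}$ may be unbounded, touch the edge, or have no interior points. In this generality no remainder estimate is possible. Under a mild geometric assumption we obtain a two-term formula with remainder $O(1)$ (Theorem \ref{t2}), and extend it to the higher Landau levels (Corollary \ref{ssf}).

Several ideas in the proofs come from elsewhere. Our lower bounds use the method of Fisher and Micchelli \cite{fm}, who produced Blaschke products from Borsuk's theorem in order to compute $n$-widths; a related problem for polynomials is treated in \cite{psy}. Holomorphic test functions cut off near the boundary appear in the analysis of the Dirichlet--Pauli operator \cite{bltrs}. The general upper bound combines the zero-mode count of Aharonov and Casher \cite{ac} with a weighted $\bar\partial$-estimate of H\"ormander's type. Envelopes defined by almost-everywhere constraints were studied in \cite{glz}, and Finski \cite{fin} showed that they govern the small eigenvalues of Toeplitz operators on projective manifolds. Finally, our use of Faber-type functions and quasiconformal reflections is modelled on the theory of Bergman polynomials (see e.g. \cite{sty}).

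Section \ref{s2} contains the statements. Theorem \ref{t1} is proved in Section \ref{s3}, and the two-term formulas in Section \ref{s4}.

\section{Statement of the main results}\label{s2}

\subsection{Green mass and Green capacity}\label{ss21}

We write $z=x+iy$, regard $\OO$ as the right half-plane, and denote the area measure by $dA$. For a finite Borel measure $\mu$ on $\OO$ put
$$
G(z,\zeta):=\ln\Big|\frac{z+\bar\zeta}{z-\zeta}\Big|,\qquad G\mu(z):=\int G(z,\zeta)\,d\mu(\zeta),
$$
so that $-\Delta G\mu=2\pi\mu$. Measures are non-negative unless stated otherwise. We refer to \cite{ag} for standard potential theory. For a measurable set $X\subset\OO$ define
\begin{equation}\label{mass}
\Mass(X):=\inf\big\{\mu(\OO)\ \big|\ G\mu(z)\ge x\ \text{ for almost every } z\in X\big\},
\end{equation}
with $\inf\emptyset:=\infty$. This is the classical Green mass, which goes back to Lelong-Ferrand (see \cite{ej}), modified so as to ignore sets of zero area.

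Integrating the constraint in \eqref{mass} over a compact subset of $X$ shows that $\Mass(X)>0$ whenever $X$ has positive area. If $X\subset\{|z|<R\}$, then $\Mass(X)\le2R/\pi$, since $\min\{x,R^2x/|z|^2\}$ is the potential of the measure $\pi^{-1}R\cos\theta\,d\theta$ on the semicircle $z=Re^{i\theta}$.

Call a compact set $K\subset\OO$ \emph{admissible} if $\C\setminus K$ is connected and $K$ has finitely many components $K_1,\dots,K_J$, none of which is a point. Such a set is regular for the Dirichlet problem. Hence it carries measures $\mu_K$, $\sigma_K$ with continuous potentials such that
\begin{equation}\label{equil}
G\mu_K\le x,\quad G\sigma_K\le1\quad\text{on }\OO,\qquad\text{with equalities on }K.
\end{equation}
The Green capacity of $K$ is $\Capa(K):=\sigma_K(K)$. By the symmetry of $G$, we have $\mu_K(K)=\int x\,d\sigma_K$.

\subsection{The main term for arbitrary potentials}

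\begin{theorem}\label{t1}
Let $0\le V\in L_0^\infty(\OO)$. Then
\begin{equation}\label{main}
\lim_{\lambda\downarrow0}\frac{\NN_D(\lambda)}{\sqrt{b|\ln\lambda|}}=\Mass(\{V>0\})\in[0,\infty].
\end{equation}
\end{theorem}

{\em Remark}: The limit depends on $V$ only through the set $\{V>0\}$. It is finite and positive for every non-zero $V$ of bounded support, so \eqref{main} closes the gap in \eqref{old}. Moreover, $\NN_D(\lambda)=O(|\ln\lambda|^{1/2})$ if and only if $\Mass(\{V>0\})<\infty$.

\subsection{Two-term asymptotics}

A quasidisc is the image of a disc under a quasiconformal homeomorphism of $\C$. Every Lipschitz Jordan domain is a quasidisc \cite{ahl}. Consider the following condition.

\medskip
\noindent{\bf (Q)} The set $\Omega$ is a non-empty finite union of quasidiscs whose closures are disjoint and lie in $\OO$. There exist a compact set $K_0\subset\Omega$ and constants $c_\pm>0$ such that
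$$
c_-\one_{\Omega\setminus K_0}\le V\le c_+\one_\Omega .
$$

For example, let $V$ be comparable to the characteristic function of a bounded Lipschitz open set with closure in $\OO$. Then (Q) holds, $\Omega$ being that set with its holes filled in.

\begin{theorem}\label{t2}
Assume {\rm (Q)}, and put $K:=\overline\Omega$. Then $\Mass(\Omega)=\mu_K(K)$, and
\begin{equation}\label{two}
\NN_D(\lambda)=\Mass(\Omega)\sqrt{b|\ln\lambda|}-\tfrac12\Capa(K)\ln|\ln\lambda|+O(1),\qquad\lambda\downarrow0 .
\end{equation}
\end{theorem}

{\em Remarks}: (i) Since $\NN_D$ is integer-valued, the order of the remainder is optimal. If $b-\lambda_n$ is the $n$th eigenvalue of $H_D$, inversion of \eqref{two} gives
$$
\ln\lambda_n=-\frac{n^2+2\Capa(K)\,n\ln n}{b\,\Mass(\Omega)^2}+O(n),\qquad n\to\infty .
$$
(ii) Let $\Omega=\{|z-d|<r\}$ with $d>r$. Put $p:=\sqrt{d^2-r^2}$ and $\tau:={\rm arccosh}(d/r)$. Then $G\sigma_K=\min\{1,G(\cdot,p)/\tau\}$, whence $\Capa(K)=1/\tau$ and $\Mass(\Omega)=p/\tau$. Thus
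$$
\NN_D(\lambda)=\frac{\sqrt{b(d^2-r^2)|\ln\lambda|}-\frac12\ln|\ln\lambda|}{{\rm arccosh}(d/r)}+O(1).
$$
(iii) The convergence in \eqref{main} can be arbitrarily slow, even for $V\in C_0^\infty(\OO)$. Let $0<\epsilon(\lambda)\to0$ as $\lambda\downarrow0$. Take concentric discs $\Omega_i$ increasing strictly to the disc $\Omega$ of (ii), and smooth $V_i\ge0$ with $\{V_i>0\}=\Omega_i$. We construct $V=\sum\delta_iV_i$, $\delta_i>0$, inductively. By (ii), $\Mass(\Omega_i)<\Mass(\Omega)$. Hence, given $\delta_1,\dots,\delta_i$, there is $s_i\in(0,1/i)$ with
$$
\NN_D\Big(s_i/2;\sum_{l\le i}\delta_lV_l\Big)\le\big(\Mass(\Omega)-i\epsilon(s_i)\big)\sqrt{b|\ln s_i|}.
$$
Choose the later $\delta_l$ so small that $V$ is smooth and $\sum_{l>i}\delta_lV_l\le s_i/2$. Then $\NN_D(s_i;V)$ obeys the same bound, although $\{V>0\}=\Omega$.

\medskip
Let $\Lambda_q:=b(2q+1)$, $q=0,1,\dots$, be the Landau levels. Let $\xi$ be the spectral shift function of the pair $(H_D,H_{0,D})$, defined almost everywhere and normalized so that $\xi(b-\lambda)=-\NN_D(\lambda)$.

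\begin{corollary}\label{ssf}
Assume {\rm (Q)}. Then for every $q\ge0$,
$$
-\xi(\Lambda_q-\lambda)=\Mass(\Omega)\sqrt{b|\ln\lambda|}-\tfrac12\Capa(\overline\Omega)\ln|\ln\lambda|+O(1),\qquad\lambda\downarrow0 .
$$
\end{corollary}

We do not treat the behaviour of $\xi$ above the Landau levels, nor potentials of variable sign.

\section{Proof of the main asymptotic formula}\label{s3}

\subsection{Notation and auxiliary results}

A dilation replaces $b$, $\lambda$, $V$ by $1$, $\lambda/b$, $b^{-1}V(\cdot/\sqrt b)$. Also, $\Mass(\sqrt bX)=\sqrt b\Mass(X)$, and $\Capa$ is dilation invariant. In the rest of the article we therefore take
$$
b=1,\qquad\lambda=e^{-m^2},\qquad m\ge1 .
$$
Put
$$
a:=\partial_x+i\partial_y+x=2e^{-x^2/2}\,\bar\partial\,e^{x^2/2},\qquad Q_\lambda[\Psi]:=\|a\Psi\|^2+\lambda\|\Psi\|^2 .
$$
Then $Q_\lambda$ is the quadratic form of $H_{0,D}-1+\lambda$. Thus $\NN_D(\lambda)$ is the maximal dimension of a subspace of $C_0^\infty(\OO)$ on which $Q_\lambda[\Psi]-\int V|\Psi|^2dA$ is negative definite. For any Hermitian form this dimension, when finite, is also the least codimension of a subspace on which the form is non-negative.

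We need two facts on potentials. First, $|z+\bar\zeta|\le|z-\zeta|+2x$ gives
\begin{equation}\label{G}
G(z,\zeta)\le\frac{2x}{|z-\zeta|}.
\end{equation}
Second, for every finite measure $\mu$,
\begin{equation}\label{trunc}
\min\{x,G\mu\}=G\tilde\mu\qquad\text{with}\quad\tilde\mu(\OO)\le\mu(\OO).
\end{equation}
Indeed, a non-negative superharmonic minorant of a potential is a potential, and for every closed disc $K\subset\OO$ we have
$$
\tilde\mu(K)\le\int G\sigma_K\,d\tilde\mu=\int G\tilde\mu\,d\sigma_K\le\int G\mu\,d\sigma_K=\int G\sigma_K\,d\mu\le\mu(\OO).
$$

A Blaschke product of degree $n$ is a function $\BB(z)=e^{i\alpha}\prod_{i=1}^n\frac{z-z_i}{z+\bar z_i}$ with $z_i\in\OO$. It satisfies $|\BB|=e^{-G\nu}$, where $\nu=\sum\delta_{z_i}$ is its zero-counting measure.

\subsection{The lower bound in Theorem \ref{t1}}

\begin{proposition}\label{borsuk}
There is an absolute constant $C$ such that, for every $0\le V\in L_0^\infty(\OO)$ and $m\ge1$, some Blaschke product $\BB$ of degree at most $\NN_D(\lambda)$ satisfies
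\begin{equation}\label{bl}
\int_{x>1/m}V\,\frac{e^{-x^2}}{|z+1|^2}\,|e^{mz}\BB(z)|^2\,dA\le Cm .
\end{equation}
\end{proposition}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $g$ holomorphic in $\OO$ with $|g|\le1$, set
$$
\Psi_g(z):=\chi(mx)\,e^{mz-x^2/2}\,\frac{g(z)}{z+1}.
$$
The function $a\Psi_g$ is given by the same expression with $m\chi'(mx)$ in place of $\chi(mx)$. Hence $\|a\Psi_g\|^2\le Cm$. Moreover,
$$
\lambda\|\Psi_g\|^2\le\int_\OO e^{-(x-m)^2}|z+1|^{-2}dA\le\pi^{3/2}.
$$
Cutting off at infinity, we see that $\Psi_g$ is in the form domain of $H_{0,D}$, and $Q_\lambda[\Psi_g]\le Cm$.

Let $n:=\NN_D(\lambda)$, and let $e_1,\dots,e_n$ span the spectral subspace of $H_D$ for $(-\infty,1-\lambda)$. Regard $S^{2n+1}$ as the unit sphere of the space of complex polynomials of degree at most $n$. For $p\in S^{2n+1}$ consider its inner factor
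$$
\BB_p(z):=p(w)\exp\Big(-\frac1{2\pi}\int_0^{2\pi}\frac{e^{i\theta}+w}{e^{i\theta}-w}\ln|p(e^{i\theta})|\,d\theta\Big),\qquad w=\frac{z-1}{z+1}.
$$
This is a Blaschke product of degree at most $n$, and $\BB_{-p}=-\BB_p$. Each $p\in S^{2n+1}$ can be written as $c\prod_{i=1}^n(\alpha_iw-\beta_i)$ with $\max\{|\alpha_i|,|\beta_i|\}=1$. By compactness, $|c|$ is bounded above and below, so the functions $\ln|p(e^{i\theta})|$ form a bounded set in $L^2(0,2\pi)$. Therefore $p\mapsto\ln|p(e^{i\theta})|$ is continuous into $L^1(0,2\pi)$, and $\BB_p(z)$ is continuous in $p$ for each $z$.

By dominated convergence, $p\mapsto(\langle\Psi_{\BB_p},e_i\rangle)_{i=1}^n$ is a continuous odd map from $S^{2n+1}$ to $\C^n$. By the Borsuk--Ulam theorem it vanishes at some $p$. For this $p$ the spectral theorem gives $\int V|\Psi_{\BB_p}|^2dA\le Q_\lambda[\Psi_{\BB_p}]\le Cm$, and \eqref{bl} follows.
\end{proof}

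Let $\gamma:=\liminf_{m\to\infty}\NN_D(\lambda)/m$. We show that $\Mass(\{V>0\})\le\gamma$, and may assume $\gamma<\infty$. Take $m_i\to\infty$ realizing the lower limit, and let $\nu_i$ count the zeros of the corresponding Blaschke products. Along a subsequence, $\mu_i:=\nu_i/m_i$ converges vaguely on $\OO$ to a measure $\mu$ with $\mu(\OO)\le\gamma$.

Let $Y\subset\OO$ be a compact set of area $|Y|>0$ on which $V$ has a positive lower bound. For large $i$, Jensen's inequality and \eqref{bl} yield
$$
\exp\Big(\frac{2m_i}{|Y|}\int_Y(x-G\mu_i)\,dA\Big)\le\frac1{|Y|}\int_Ye^{2m_i(x-G\mu_i)}dA\le C_Ym_i .
$$
The potential of $\one_YdA$ is continuous and tends to zero at $\partial\OO$ and at infinity. Hence $\int_YG\mu_i\,dA\to\int_YG\mu\,dA$, and so $\int_Y(x-G\mu)\,dA\le0$. As $Y$ is arbitrary, $G\mu\ge x$ almost everywhere on $\{V>0\}$. Thus $\Mass(\{V>0\})\le\gamma$.

\subsection{The upper bound in Theorem \ref{t1}}

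(i) {\em A weighted estimate for the unperturbed form.}

\begin{lemma}\label{hardy}
For $\Psi\in C_0^\infty(\OO)$ put $\mathfrak e[\Psi]:=|a\Psi|^2+e^{-2(m+1)x}|\Psi|^2$. Then $\int_\OO\mathfrak e[\Psi]\,dA\le3Q_\lambda[\Psi]$.
\end{lemma}

\begin{proof}
After a Fourier transform in $y$, it suffices to show that
$$
\int_0^\infty e^{-2(m+1)x}|\psi|^2dx\le\|g\|^2+2\lambda\|\psi\|^2,\qquad g:=\psi'+(x-k)\psi,
$$
for $\psi\in C_0^\infty(0,\infty)$ and $k\in\R$. If $k\le m$, this follows from
$$
|\psi(x)|=\Big|\int_0^xe^{k(x-s)-(x^2-s^2)/2}g(s)\,ds\Big|\le x^{1/2}e^{mx}\|g\| .
$$
If $k>m$, extend $\psi$ by zero and decompose it orthogonally in $L^2(\R)$ as $c\,\pi^{-1/4}e^{-(x-k)^2/2}+\psi^\perp$. The spectral gap of the harmonic oscillator gives $2\|\psi^\perp\|^2\le\|g\|^2$. Therefore
$$
\int_0^\infty e^{-2mx}|\psi|^2dx\le2|c|^2e^{m^2-2mk}+2\|\psi^\perp\|^2\le2\lambda\|\psi\|^2+\|g\|^2 .\qedhere
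$$
\end{proof}

(ii) {\em A uniform estimate of Aharonov--Casher type.} The point of the next lemma is that the weight enters only through its Riesz mass. Put $d(n):=\lceil n-\frac12\rceil$, and note that
$$
d(n)\le\min\{n+\tfrac12,\,2n\},\qquad n\ge0 .
$$

\begin{lemma}\label{pauli}
For every $R>0$ there is a constant $C_R$ with the following property. Let $\UU\subset\C$ be a disc of radius $R$. Let $\varphi$ be a bounded subharmonic function on $\UU\cap\OO$ whose Riesz measure $(2\pi)^{-1}\Delta\varphi$ has mass at most $n$. Then for every $\eta>0$ the inequality
\begin{equation}\label{dbar}
\int e^{-2\varphi}|\Psi|^2dA\le\eta\int e^{-2\varphi}|a\Psi|^2dA
\end{equation}
holds on a subspace of $C_0^\infty(\UU\cap\OO)$ of codimension at most $d(n)+C_R\eta^{-2}$.
\end{lemma}

\begin{proof}
As $\UU\cap\OO$ is convex, $\varphi=\varphi_1+\re h$, where $h$ is holomorphic, $\varphi_1(z):=\int\ln|z-\zeta|\,d\nu(\zeta)$, and $\nu$ is the Riesz measure. The radial mollifications of $\varphi_1$ decrease to $\varphi_1$. If \eqref{dbar} fails for all non-zero elements of a finite-dimensional subspace, it still does so after a sufficiently fine mollification. Hence we may suppose that $\nu$ has a smooth compactly supported density on $\C$, with $\nu(\C)\le n$.

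Let $\varphi_0$ be defined like $\varphi_1$ from a smooth non-negative compactly supported density of mass $\frac12$, such that $\Delta\varphi_0\ge\beta>0$ on $\UU$. Up to translation, we choose it depending on $R$ only. Put $\phi:=\varphi_0+\varphi_1$ and $D:=2e^{-\phi}\bar\partial e^{\phi}$. This is a closed operator in $L^2(\C)$ with domain $H^1(\C)$. If $y_0$ is the ordinate of the centre of $\UU$, set
$$
u:=e^{-\phi-h-(z-iy_0)^2/2+x^2/2}\,\Psi\in C_0^\infty(\UU).
$$
Then $|u|=\varrho e^{-\varphi}|\Psi|$ and $|Du|=\varrho e^{-\varphi}|a\Psi|$, where $\varrho:=e^{-\varphi_0+(y-y_0)^2/2}$. On $\UU$ the function $\varrho$ lies between positive constants depending only on $R$. Thus it suffices to prove that $\|u\|^2\le\eta\|Du\|^2$ on a subspace of $C_0^\infty(\UU)$ of codimension at most $d(n)+C_R\eta^{-2}$.

The kernel of $D$ consists of the square integrable functions $e^{-\phi}p$ with $p$ entire. At infinity, $\phi=(\nu(\C)+\frac12)\ln|z|+O(1)$. So $p$ is a polynomial of degree less than $\nu(\C)-\frac12$, and $\dim{\rm Ker}\,D\le d(n)$. For $u\in C_0^\infty(\UU)$ orthogonal to this kernel,
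\begin{equation}\label{susy}
\|u\|^2=\lim_{\tau\downarrow0}\langle D^*D(D^*D+\tau)^{-1}u,u\rangle=\lim_{\tau\downarrow0}\langle T_\tau Du,Du\rangle,
\end{equation}
where $T_\tau:=\one_\UU(DD^*+\tau)^{-1}\one_\UU$.

We have $DD^*=(-i\nabla-{\bf A})^2+\Delta\phi$ with ${\bf A}=(-\phi_y,\phi_x)$, and $\Delta\phi\ge\beta\one_\UU$. By the diamagnetic inequality, $T_\tau$ is dominated pointwise by $\one_\UU(-\Delta+\beta\one_\UU+\tau)^{-1}\one_\UU$. By Neumann bracketing, the latter operator is at most $(-\Delta^N_\UU+\beta)^{-1}$ in the form sense, $\Delta^N_\UU$ being the Neumann Laplacian of the disc. Both comparisons pass to Hilbert--Schmidt norms (for the first, see \cite[Theorem 2.13]{sim}), so
$$
\|T_\tau\|_2^2\le\|(-\Delta^N_\UU+\beta)^{-1}\|_2^2=:C_R<\infty .
$$
As $\tau\downarrow0$, the operators $T_\tau$ increase to an operator $T$ with $\|T\|_2^2\le C_R$. It has at most $C_R\eta^{-2}$ eigenvalues larger than $\eta$. If $Du$ is also orthogonal to the corresponding eigenvectors, \eqref{susy} gives $\|u\|^2\le\eta\|Du\|^2$.
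\end{proof}

(iii) {\em Localization.} Put $X:=\{V>0\}$. We may assume $\Mass(X)<\infty$. Fix a finite measure $\mu$ with $G\mu\ge x$ almost everywhere on $X$. Let $B_R(p)$ be the open disc of radius $R$ centred at $p\in\C$. Functions and measures on $\OO$ are extended by zero.

\begin{lemma}\label{local}
Let $0<\varepsilon\le\frac14$, $R\ge\max\{1,2\mu(\OO)/\varepsilon\}$, $p\in\C$ and $\eta>0$. Then
$$
\int_{X\cap B_R(p)}|\Psi|^2dA\le8\eta\int_{B_{4R}(p)}\mathfrak e[\Psi]\,dA
$$
on a subspace of $C_0^\infty(\OO)$ of codimension at most
$$
d\Big(\frac{m+1}{1-2\varepsilon}\,\mu(B_{2R}(p))\Big)+C_{4R}\,\eta^{-2}.
$$
\end{lemma}

\begin{proof}
Let $\mu'$ be the restriction of $\mu$ to $B_{2R}(p)$. By \eqref{G}, we have $G(\mu-\mu')\le\varepsilon x$ on $B_R(p)$, and $G\mu'\le\varepsilon x$ outside $B_{3R}(p)$. Consider the non-negative subharmonic function
$$
\varphi:=\frac{m+1}{1-2\varepsilon}\,\max\{(1-\varepsilon)x-G\mu',\,0\}.
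$$
It vanishes almost everywhere on $X\cap B_R(p)$, and $\varphi\ge(m+1)x$ outside $B_{3R}(p)$. It is bounded on bounded sets, and by \eqref{trunc} its Riesz mass is at most $\frac{m+1}{1-2\varepsilon}\mu'(\OO)$.

Take $\chi\in C_0^\infty(B_{4R}(p))$ with $0\le\chi\le1$, $|\nabla\chi|\le2$, and $\chi=1$ on $B_{3R}(p)$. Then
$$
e^{-2\varphi}|a(\chi\Psi)|^2\le2|a\Psi|^2+2|\nabla\chi|^2e^{-2\varphi}|\Psi|^2\le8\,\mathfrak e[\Psi].
$$
Now apply Lemma \ref{pauli} to $\chi\Psi$, with $\UU=B_{4R}(p)$.
\end{proof}

(iv) {\em End of the proof.} We use Lemma \ref{local} on one large disc, and on a family of discs of fixed radius covering its exterior. Put $R_1:=\max\{1,8\mu(\OO)\}$, and fix $\eta_1$ with $C_{4R_1}\eta_1^{-2}<1$. Given $R>3R_1$, apply the lemma with the parameters $\frac14$, $R_1$, $\eta_1$ at all $p\in R_1(\mathbb Z+i\mathbb Z)$ with $|p|>R-R_1$. Codimensions are integers and $d(n)\le2n$, so the codimension at $p$ is at most $4(m+1)\mu(B_{2R_1}(p))$.

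The discs $B_{R_1}(p)$ cover $\{|z|\ge R\}$, and no point lies in more than $81$ of the discs $B_{4R_1}(p)$. Summing over $p$ and using Lemma \ref{hardy}, we get
\begin{equation}\label{far}
\int_{|z|\ge R}V|\Psi|^2dA\le24\cdot81\,\eta_1\Big(\sup_{|z|\ge R}V\Big)Q_\lambda[\Psi]
\end{equation}
on a subspace of codimension at most $324(m+1)\mu(\{|z|>R-3R_1\})$.

Let $0<\varepsilon\le\frac14$. Fix $R\ge2\mu(\OO)/\varepsilon$, independent of $m$, so large that this codimension is at most $\varepsilon(m+1)$ and the right side of \eqref{far} is at most $\frac12Q_\lambda[\Psi]$. Apply Lemma \ref{local} once more, with these $\varepsilon$ and $R$, with $p=0$, and with $24\eta\|V\|_\infty\le\frac12$. It gives $\int_{|z|<R}V|\Psi|^2dA\le\frac12Q_\lambda[\Psi]$. On the intersection of the two subspaces we have $\int V|\Psi|^2dA\le Q_\lambda[\Psi]$. Therefore
$$
\NN_D(\lambda)\le(m+1)\Big(\frac{\mu(\OO)}{1-2\varepsilon}+\varepsilon\Big)+O(1),\qquad m\to\infty .
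$$
Divide by $m$, let $m\to\infty$ and then $\varepsilon\downarrow0$, and take the infimum over $\mu$. This gives $\limsup\NN_D(\lambda)/m\le\Mass(X)$, and Theorem \ref{t1} is proved.

\section{Proofs of the two-term formulas}\label{s4}

\subsection{Proof of Theorem \ref{t2}}

For an admissible set $K$ we abbreviate
$$
\mu:=\mu_K,\qquad\sigma:=\sigma_K,\qquad\sigma_j:=\sigma(K_j),\qquad U:=x-G\mu,\qquad\omega:=G\sigma .
$$
On $\OO\setminus K$ the functions $U$ and $1-\omega$ are positive and harmonic, and both vanish on $K$. We shall prove that under (Q), with $K=\overline\Omega$,
\begin{equation}\label{goal}
\NN_D(\lambda)=\mu(K)\,m-\sigma(K)\ln m+O(1).
\end{equation}
Comparing this with Theorem \ref{t1} for $V=\one_\Omega$ gives $\Mass(\Omega)=\mu(K)$, and \eqref{two} follows.

\medskip
(i) {\em Conformal coordinates.} Map $\C\setminus K_j$ conformally onto the exterior of the unit disc. In this coordinate $1-\omega$ extends harmonically across the unit circle by reflection, and its normal derivative there is positive by Hopf's lemma. Its harmonic conjugate $\tilde\omega$ has period $2\pi\sigma_j$, so $\sigma_j>0$. The function $w=\exp((1-\omega+i\tilde\omega)/\sigma_j)$ maps the circle diffeomorphically onto itself, and is therefore conformal near it.

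We thus obtain $\rho>1$ and conformal maps $\phi_j$ of $\{1<|w|\le\rho\}$ onto disjoint collars in $\OO\setminus K$ surrounding the sets $K_j$, such that
\begin{equation}\label{coord}
\omega(\phi_j(w))=1-\sigma_j\ln|w|,\qquad U(\phi_j(w))\le C\ln|w| .
\end{equation}
The second relation follows from the maximum principle. If $K_j$ is a closed Jordan domain, $\phi_j$ extends continuously to $|w|=1$.

For a function $v$ on the circle $|w|=r$ with Fourier coefficients $v_l$, put $[v]_r^2:=\sum_{l\in\mathbb Z}|l||v_l|^2$. We shall use the trace inequality
\begin{equation}\label{trace}
[v]_r^2\le C\int_{r<|w|<\rho}|\nabla v|^2dA,\qquad1\le r\le\rho^{1/2},
\end{equation}
in which $C$ depends only on $\rho$.

\medskip
(ii) {\em The lower bound.} Assume (Q). By the maximum principle and the mean value inequality,
\begin{equation}\label{holes}
\int_\Omega|f|^2dA\le C\int_{\Omega\setminus K_0}|f|^2dA
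\end{equation}
for all $f$ holomorphic in $\Omega$. Let $m$ be large, let $\BB$ be given by Proposition \ref{borsuk}, and let $\nu$ count its zeros. Then $f:=e^{mz}\BB$ satisfies $\int_\Omega|f|^2dA\le Cm$.

Let $F$ be a primitive of $f$ in $\OO$. Fix $j$, and expand $F(\phi_j(w))=\sum_lc_lw^l$. By \cite{ahl} there is a quasiconformal reflection $\mathcal R$ of the sphere which fixes $\partial K_j$ pointwise and exchanges its two sides. The function $F\circ\mathcal R\circ\phi_j$ is continuous on $1\le|w|\le\rho$ and equals $F\circ\phi_j$ on $|w|=1$. Quasiconformal maps distort Dirichlet integrals by bounded factors, so \eqref{trace} gives
\begin{equation}\label{coef}
\sum_l|l||c_l|^2\le C\int_\Omega|f|^2dA\le Cm .
\end{equation}

Put $r_j:=e^{1/(m\sigma_j)}$. Since $|f|\le e^{mx}$, Cauchy's estimate on $|w|=\rho$ gives $|lc_l|\le e^{Cm}\rho^{1-l}$. Hence $\sum_{l>Lm}l^2|c_l|^2r_j^{2l-2}\le C$ for a sufficiently large constant $L$. For $-\infty<l\le Lm$ we have $|l|r_j^{2l-2}\le Cm$. Together with \eqref{coef}, this yields
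$$
\frac1{2\pi}\int_0^{2\pi}\big|\big((f\circ\phi_j)\,\phi_j'\big)(r_je^{i\theta})\big|^2d\theta=\sum_ll^2|c_l|^2r_j^{2l-2}\le Cm^2 .
$$
The mean of the harmonic function $\ln|\phi_j'|$ over $|w|=r$ is affine in $\ln r$, hence bounded for $1<r<\rho$. By Jensen's inequality,
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}\ln|f(\phi_j(r_je^{i\theta}))|\,d\theta\le\ln m+C .
\end{equation}

Define $\sigma'$ by $G\sigma'=\min\{\omega,1-1/m\}$. By \eqref{coord}, $\sigma'$ is the sum over $j$ of the images under $\phi_j$ of the measures $\sigma_j\,d\theta/2\pi$ on $|w|=r_j$. Thus \eqref{mean} implies $\int\ln|f|\,d\sigma'\le\sigma(K)\ln m+C$. On the other hand, $\ln|f|=mx-G\nu\ge mG\mu-G\nu$, so
$$
\int\ln|f|\,d\sigma'\ge m\int G\sigma'\,d\mu-\int G\sigma'\,d\nu\ge(m-1)\mu(K)-\NN_D(\lambda).
$$
This proves the lower bound in \eqref{goal}.

\medskip
(iii) {\em Reduction of the upper bound to entire functions.} In the rest of this subsection $K$ is any admissible set. For an integer $q\ge0$ and a function $u$ on $(1,\infty)$ put
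$$
\|u\|_{q,m}^2:=\int_1^\infty\big(k+k^{-2q}e^{k^2-m^2}\big)|u(k)|^2dk,\qquad f_u(z):=\int_1^\infty e^{kz}u(k)\,dk .
$$
For $\kappa>0$, let $\mathfrak n_q(\kappa,m)$ be the maximal dimension of a subspace whose non-zero elements satisfy $\int_K|f_u|^2dA>\kappa\|u\|_{q,m}^2$.

Let $E_q(k)$ be the $(q+1)$st Dirichlet eigenvalue of $-d^2/dx^2+(x-k)^2$ on $(0,\infty)$, and let $\psi_q$ be the normalized Hermite function of degree $q$. Let $S_q(\lambda):L^2(1,\infty)\to L^2(\OO)$ have the integral kernel
$$
(2\pi)^{-1/2}V(x,y)^{1/2}e^{iky}\psi_q(x-k)\big(E_q(k)-\Lambda_q+\lambda\big)^{-1/2}.
$$
Write $n_*(s;S)$ for the number of singular values of $S$ exceeding $s$. By \cite[Theorem 3.1]{bmr2},
$$
\NN_D(\lambda)\le n_*(\tfrac12;S_0(\lambda))+O(1).
$$
By \cite[Lemma 3.8]{bmr2} and the inequality $E_0>1$, we have $E_0(k)-1\asymp ke^{-k^2}$ for $k\ge1$. If $v=e^{k^2/2}(E_0-1+\lambda)^{1/2}u$, then $\|v\|\asymp\|u\|_{0,m}$, and $|S_0(\lambda)v|^2$ is a constant multiple of $Ve^{-x^2}|f_u|^2$. Hence there is an absolute constant $c_0>0$ such that
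\begin{equation}\label{red}
\NN_D(\lambda;V)\le\mathfrak n_0(c_0/s,m)+O(1)\qquad\text{if }\ 0\le V\le s\one_K .
\end{equation}
The upper bound in \eqref{goal} is therefore a consequence of the next proposition, which we prove in parts (iv) and (v).

\begin{proposition}\label{upper}
For every admissible $K$, $q\ge0$ and $\kappa>0$,
$$
\mathfrak n_q(\kappa,m)\le\mu(K)\,m-\sigma(K)\ln m+O(1),\qquad m\to\infty .
$$
\end{proposition}

(iv) {\em A function of Faber type.} Let $M$ be large and $0\le t\le\ln M$. The constants $c$, $C$ below are independent of $M$ and $t$. Fix $z_j\in K_j$, and choose $\theta_j\in[0,1)$ so that the signed measure
$$
\nu:=M\mu-t\sigma+\sum_j\theta_j\delta_{z_j}
$$
has integer mass on each $K_j$. Then there is a single-valued holomorphic function $\Phi$ on a neighbourhood of $\overline\OO\setminus K$ with
\begin{equation}\label{Phi}
\ln|\Phi|=Mx-G\nu=MU+t\omega-\sum_j\theta_jG(\cdot,z_j).
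\end{equation}

By Hopf's lemma $U_x>0$ on $\{x=0\}$. Also, $U_x\to1$ and $U/x\to1$ at infinity. So we can fix a small $\delta>0$ and a large $R$ such that the sets
$$
\Sigma:=\{0\le x\le\delta\}\cup\{x\ge0,\ |z|\ge R\},\qquad\Sigma_+:=\Sigma\cap\{x\ge\delta\}
$$
are disjoint from $K$, and $\inf_\Sigma U_x>0$, $\inf_{\Sigma_+}U>0$. On $\Sigma$ we have $\Phi'/\Phi=M(U_x-iU_y)+O(\ln M)$. Hence, for large $M$,
\begin{equation}\label{Sigma}
cM\le\re\frac{\Phi'}\Phi\le\Big|\frac{\Phi'}\Phi\Big|\le CM\ \text{ on }\Sigma,\qquad|\Phi|\ge e^{cM}\ \text{ on }\Sigma_+ .
\end{equation}
Since $|\Phi|=1$ on $\{x=0\}$, it follows that $|\Phi|\ge1$ and $|\Phi'|\ge cM$ for $0\le x\le\delta$.

\begin{lemma}\label{faber}
For large $M$ there is a holomorphic function $h$ on $\OO$ such that:

{\rm(a)} $\int_K|h|^2dA\le CMe^{2t}$;

{\rm(b)} $\sup_{\Sigma_+}|h/\Phi'-1|\to0$ as $M\to\infty$, uniformly in $t$;

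{\rm(c)} $h$ has exactly $\nu(K)$ zeros in $\{x\ge\delta\}$, counted with multiplicities.
\end{lemma}

\begin{proof}
By Cauchy's formula, $\Phi=F-F_e$ on $\OO\setminus K$, where $F$ is holomorphic in $\OO$, and $F_e$ is holomorphic in $\C\setminus K$ and vanishes at infinity. We take $h:=F'$.

Let $r:=e^{1/M}$. Let $\Gamma$ be the union of the curves $\phi_j(\{|w|=r\})$, and $W\supset K$ the union of their interiors. For $v$ defined on $\Gamma$ write $[v]^2:=\sum_j[v\circ\phi_j]_r^2$. By \eqref{coord} and \eqref{Phi}, $|\Phi\circ\phi_j|\le Ce^t$ for $1<|w|<r^2$. Cauchy's estimate gives $|(\Phi\circ\phi_j)'|\le CMe^t$ for $|w|=r$. By the Cauchy--Schwarz inequality, $[\Phi]^2\le CMe^{2t}$.

Green's formula and Parseval's identity yield
\begin{align*}
I&:=\int_W|F'|^2dA+\int_{\C\setminus W}|F_e'|^2dA=\frac1{2i}\oint_\Gamma\big(\overline F\,dF-\overline{F_e}\,dF_e\big)\\
&\phantom{:}=\frac1{2i}\oint_\Gamma\big(\overline\Phi\,d\Phi+\overline\Phi\,dF_e+\overline{F_e}\,d\Phi\big)\le\pi[\Phi]^2+2\pi[\Phi][F_e].
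\end{align*}
By \eqref{trace} and the conformal invariance of the Dirichlet integral, $[F_e]^2\le CI$. Hence $I\le CMe^{2t}$, which proves (a).

The mean value inequality now gives $|F_e'|\le CI^{1/2}\le CM^{3/2}$ on $\Sigma$. Since $h=\Phi'+F_e'$, statement (b) follows from \eqref{Sigma}. For the same reason, $\re(h/\Phi)>0$ on $\Sigma_+$. Thus $h$ has no zeros in $\Sigma_+$, and along the boundary of $\{x>\delta,\ |z|<R\}$ it has the same winding number as $\Phi$, namely $\nu(K)$. This proves (c).
\end{proof}

(v) {\em Proof of Proposition \ref{upper}.} First let $u$ be supported in $(1,M)$, and suppose that $f:=f_u$ vanishes at the zeros of $h$ in $\{x\ge\delta\}$, with multiplicities. These are $\nu(K)$ linear conditions. We claim that
\begin{equation}\label{claim}
\int_K|f|^2dA\le CM^{-2}e^{2t}\,\|k^{1/2}u\|^2 .
\end{equation}

The function $g:=f/h$ is holomorphic on $\{x\ge\delta\}$. On $\Sigma_+$ it is bounded by a multiple, depending on $M$, of $|e^{-Mz}f|$. So $g$ belongs to the Hardy space $H^2(\{x>\delta\})$. Let $\|\cdot\|_{(s)}$ be the $L^2$-norm on the line $x=s$, and let $\Pi$ be the orthogonal projection of $L^2(\{x=\delta\})$ onto this Hardy space. By Lemma \ref{faber}(b), $\|g-f/\Phi'\|_{(\delta)}\le\frac12\|g\|_{(\delta)}$ for large $M$. Since $\Pi g=g$, we obtain
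$$
\|g\|_{(\delta)}\le2\|\Pi(f/\Phi')\|_{(\delta)}.
$$

Put $\varepsilon:=\min\{\frac12,c/(2\delta)\}$, with $c$ as in \eqref{Sigma}. Split $f=f_0+f_1$ into the contributions of $k<\varepsilon M$ and $k>\varepsilon M$. By \eqref{Sigma} and Plancherel's theorem,
$$
\|f_0/\Phi'\|_{(\delta)}\le Ce^{\varepsilon\delta M-cM}\|u\|\le CM^{-3/2}\|k^{1/2}u\| .
$$
The function $f_1/\Phi'$ is holomorphic on the strip $0\le x\le\delta$, with bounded $L^2$-norms on vertical lines. By the Paley--Wiener theorem it equals $\int_\R e^{kz}v(k)\,dk$ there, for some $v$. The projection $\Pi$ retains the part $k<0$, whose norm decreases with $x$. Therefore
$$
\|\Pi(f_1/\Phi')\|_{(\delta)}\le\|f_1/\Phi'\|_{(0)}\le CM^{-1}\|u\|_{L^2(\varepsilon M,M)}\le CM^{-3/2}\|k^{1/2}u\| .
$$
As $K$ is a compact subset of $\{x>\delta\}$, we get $\sup_K|g|\le C\|g\|_{(\delta)}\le CM^{-3/2}\|k^{1/2}u\|$. Now \eqref{claim} follows from $f=gh$ and Lemma \ref{faber}(a).

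For general $u$, put $x_*:=\max_Kx$ and $M:=m+x_*+1$. Write $u=u_1+u_2$ with $u_1:=u\one_{(1,M)}$. By the Cauchy--Schwarz inequality,
$$
\sup_K|f_{u_2}|^2\le\|u\|_{q,m}^2\,e^{x_*^2+m^2}\int_{m+1}^\infty(s+x_*)^{2q}e^{-s^2}ds=o(1)\,\|u\|_{q,m}^2,\qquad m\to\infty .
$$
Take $t:=\ln M-t_0$, where $t_0\ge0$ is fixed so that the constant in \eqref{claim} satisfies $Ce^{-2t_0}\le\kappa/4$. If $m$ is large and $u_1$ satisfies the $\nu(K)$ conditions above, then $\int_K|f_u|^2dA\le\kappa\|u\|_{q,m}^2$. Hence
$$
\mathfrak n_q(\kappa,m)\le\nu(K)\le M\mu(K)-(\ln M-t_0)\sigma(K)+J .
$$
This proves Proposition \ref{upper}, and with it Theorem \ref{t2}.

\subsection{Proof of Corollary \ref{ssf}}

Let $K=\overline\Omega$, and recall that $\partial\Omega$ has zero area. Since $\|u\|_{q,m}\le\|u\|_{0,m}$, estimate \eqref{red} gives
$$
\mathfrak n_q(\kappa,m)\ge\mathfrak n_0(\kappa,m)\ge\NN_D(\lambda;c_0\kappa^{-1}\one_\Omega)+O(1).
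$$
By \eqref{goal} and Proposition \ref{upper}, it follows that for every $\kappa>0$,
\begin{equation}\label{model}
\mathfrak n_q(\kappa,m)=\mu(K)\,m-\sigma(K)\ln m+O(1).
\end{equation}

Let $\pi_q(k)$ be the eigenprojection for $E_q(k)$, extended by zero to $L^2(\R)$, and let $\pi_{q,\infty}(k)$ be the projection onto $\psi_q(\cdot-k)$. With $\mathcal F$ the Fourier transform in $y$, put
$$
\tilde S_q(\lambda):=V^{1/2}\mathcal F^*\int_\R^\oplus\big(E_q(k)-\Lambda_q+\lambda\big)^{-1/2}\pi_q(k)\,dk .
$$
We use two results of \cite{bm}, where the band index is $j=q+1$. First, \cite[Theorem 2.1]{bm} states that for $0\le V\le C(1+|z|)^{-\alpha}$ with $\alpha>2$, and for $\varepsilon\in(0,1)$,
$$
n_*(1+\varepsilon;\tilde S_q(\lambda))+O(1)\le-\xi(\Lambda_q-\lambda)\le n_*(1-\varepsilon;\tilde S_q(\lambda))+O(1).
$$
Second, by \cite[Section 3.2]{bm}, the positive decreasing function $E_q-\Lambda_q$ satisfies
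$$
E_q(k)-\Lambda_q\asymp k^{2q+1}e^{-k^2},\qquad\|\pi_q(k)-\pi_{q,\infty}(k)\|=o\big((E_q(k)-\Lambda_q)^{1/2}\big),\qquad k\to\infty .
$$

Replace $\pi_q(k)$ by $\one_{(1,\infty)}(k)\pi_{q,\infty}(k)$ in $\tilde S_q(\lambda)$. The resulting operator has the same non-zero singular values as $S_q(\lambda)$. For large fixed $A$, the error coming from $k>A$ has small norm, uniformly in $\lambda$. The error coming from $k<A$ is compact and converges in norm as $\lambda\downarrow0$. The Ky Fan inequalities therefore give
\begin{equation}\label{sand}
n_*(2;S_q(\lambda))+O(1)\le-\xi(\Lambda_q-\lambda)\le n_*(\tfrac12;S_q(\lambda))+O(1).
\end{equation}

Let $v=e^{k^2/2}(E_q-\Lambda_q+\lambda)^{1/2}u$. Then $\|v\|\asymp\|k^qu\|_{q,m}$. Expanding the Hermite polynomial in $\psi_q(x-k)$ in powers of $k$, we find that
$$
|S_q(\lambda)v|^2={\rm const}\cdot Ve^{-x^2}\Big|f_u^{(q)}+\sum_{i<q}p_i(x)f_u^{(i)}\Big|^2
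$$
with fixed polynomials $p_i$.

Quasidiscs are Sobolev extension domains \cite{jon}, so the embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact. Hence, for any $\varepsilon>0$, a number of linear conditions independent of $\lambda$ ensures that $\|f_u^{(i)}\|_{L^2(\Omega)}\le\varepsilon\|f_u^{(q)}\|_{L^2(\Omega)}$ for all $i<q$. Take $\varepsilon$ small, and use (Q), \eqref{holes} and the identity $f_u^{(q)}=f_{k^qu}$. On a subspace of bounded codimension we obtain
$$
\|S_q(\lambda)v\|^2\asymp\int_K|f_{k^qu}|^2dA .
$$
So, up to $O(1)$, both counting functions in \eqref{sand} lie between $\mathfrak n_q(\kappa_1,m)$ and $\mathfrak n_q(\kappa_2,m)$ for some fixed $\kappa_1,\kappa_2>0$. The corollary follows from \eqref{model}.

\end{document}
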